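# Smoothed minimum-cost flow: a tight bound for cycle canceling and an exponential lower bound for network simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study minimum-cost flow instances with $n$ nodes and $m$ arcs whose costs have densities bounded by $\phi$. We show that the smoothed number of iterations of minimum-mean cycle canceling is $\Theta(mn\log(2\phi))$ for all $1\le\phi\le2^n$. This improves both the upper and the lower bounds of Cornelissen and Manthey. We also show that the network simplex algorithm with Dantzig's rule can need $2^{\Omega(\min\{n,\sqrt{n\phi}\})}$ pivots. Finding a smoothed upper bound for this algorithm was their main open problem; we show that no polynomial bound exists, even for independent uniform costs.

## 1. Introduction

### Model

A network is a connected simple digraph $(V,E)$ without antiparallel arcs. It has finite capacities and node budgets that admit a feasible flow. In a *$\phi$-smooth instance*, an adversary chooses the network and a density $[0,1]\to[0,\phi]$ for each arc. The arc costs are drawn independently from these densities. Logarithms are base 2.

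The *minimum-mean cycle canceling* algorithm (MMCC) starts from a feasible flow. While the residual network has a negative cycle, it augments maximally along a simple cycle of minimum mean cost.

The *network simplex* algorithm (NS) maintains a feasible *tree structure*. This is a spanning tree $T$ together with a choice of bound (empty or full) for each arc outside $T$. The *permitted direction* of such an arc is forward if it is empty and backward if it is full. For $e\notin T$, let $r_e(c)$ be the cost under $c$ of the fundamental cycle of $e$, oriented in the permitted direction of $e$. *Dantzig's rule*, the rule studied in [4], pivots on an arc with the most negative $r_e(c)$.

### Previous results

The best smoothed bounds we know of for these algorithms are due to Cornelissen and Manthey [4].

| | Cornelissen and Manthey | This paper |
|---|---|---|
| MMCC, upper bound | $O(mn^2\log n\log\phi)$ | $O(mn\log(2\phi))$ |
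| MMCC, lower bound | $\Omega(m\log\phi)$; $\Omega(mn)$ for $\phi=\Theta(n^2)$ | $\Omega(mn\log(2\phi))$ |
| NS, lower bound | $\Omega(m\phi\min\{n,\phi\})$ | $2^{\Omega(\min\{n,\sqrt{n\phi}\})}$ |

MMCC is due to Goldberg and Tarjan [5]. For integer costs bounded by $C$, its worst-case number of iterations is $\Theta(\min\{mn\log(nC),m^2n\})$ [6]. For integral capacities and budgets, combining [5] with the isolation lemma of [1] would give a smoothed bound of $O(mn\log(n\phi))$. Our bound also removes the $\log n$ from this estimate, which needs a different argument.

Zadeh's exponential example for NS [8] uses costs with an exponential range. The successive shortest path algorithm, which is also exponential in the worst case, has polynomial smoothed complexity [2]. Christ and Yannakakis [3] proved superpolynomial smoothed lower bounds for Dantzig's rule on linear programs arising from stochastic Markov decision processes. Those are not network flow problems.

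### New results

**Theorem 1.** Let the cost vector have a joint density on $[0,1]^E$ bounded by $\phi^m$, as it does in every $\phi$-smooth instance. Let $N$ be the maximum number of MMCC iterations over all starting flows and all ways of breaking ties. Then
$$\mathbb E N\le mn(681+6\log\phi).$$
Moreover, for every $t\ge0$, the probability that $N$ exceeds this bound by more than $6nt$ is at most $2^{-t}$.

**Theorem 2.** Let $n\le m\le n^2$ and $1\le\phi\le2^n$. There are a $\phi$-smooth instance with $\Theta(n)$ nodes and $\Theta(m)$ arcs, and a starting flow, for which MMCC needs $\Omega(mn\log(2\phi))$ iterations in expectation. For $\phi\ge400$ the bound holds for every realization of the costs.

**Theorem 3.** Let $n,\phi\ge1$ and $K=\min\{n,\sqrt{n\phi}\}$. There are a $\phi$-smooth instance with $\Theta(n)$ nodes and arcs, and a starting tree structure, for which NS with Dantzig's rule makes at least $2^K$ nondegenerate pivots with probability $1-O(e^{-\Omega(K)})$. For $\phi\ge20$ it does so for every realization of the costs.

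As in [4], the starting solutions in the lower bounds are part of the construction and do not depend on the realized costs. Both lower bounds hold however ties are broken.

## 2. The upper bound for MMCC

For $y\in\mathbb R^E$, let $F(y)$ be the face of the flow polytope that is optimal for the costs $y$. Define
$$q(c,\varepsilon)=\max\{\dim F(y):\|y-c\|_\infty\le\varepsilon\}\le m .$$
We first bound $N$ by these dimensions. We then bound the dimensions by a volume argument.

### 2.1 Iterations and dimensions

The following lemma refines the phase argument of Goldberg and Tarjan [5].

**Lemma 4.** For every $c\in[0,1]^E$, we have $N\le n\sum_{j\ge0}q(c,2^{-j})$.

*Proof.* We split the run into blocks. Suppose a block starts at a flow $f_0$ whose minimum cycle mean is $-\eta<0$. Adding $\eta$ to all residual costs leaves no negative cycle. So there are node potentials $\pi$ under which every residual arc has reduced cost $c^\pi\ge-\eta$.

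The block continues as long as the canceled cycles consist only of arcs with $c^\pi<0$. Let $f_0,\dots,f_d$ be its flows. We have $d\ge1$, because every arc of the first cycle has $c^\pi=-\eta$. Residual arcs created during the block have positive reduced cost, so $c^\pi\ge-\eta$ holds in all these residual networks.

Each cycle of the block saturates a residual arc. The reverse of that arc has positive reduced cost, so no later cycle of the block uses the underlying arc in either direction. Hence the vectors $f_i-f_{i-1}$ are linearly independent.

Put $y_e=c_e-c^\pi_e$ if $|c^\pi_e|\le\eta$, and $y_e=c_e$ otherwise. Under $y$, all residual arcs of every $f_i$ have nonnegative reduced cost. Thus $f_0,\dots,f_d\in F(y)$, and $d\le q(c,\eta)$.

If another cycle is canceled after $f_d$, it contains an arc with $c^\pi\ge0$. Its mean is therefore at least $-(1-1/n)\eta$. Since $(1-1/n)^n<1/2$, at most $n$ blocks start with $\eta\in(2^{-j-1},2^{-j}]$. Finally, $\eta\le1$ always holds. ∎

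### 2.2 One scale

For a tree structure $B$ with tree $T$, define the cone
$$K_B=\{y\in\mathbb R^E:r_e(y)\ge0\text{ for all }e\notin T\}.$$
Suppose $B$ is feasible, with flow $f_B$. Every feasible flow $f$ satisfies
$$y\cdot f=y\cdot f_B+\sum_{e\notin T}r_e(y)\,|f(e)-f_B(e)|.$$
A flow is determined by its values outside $T$. Hence
$$\dim F(y)\le|\{e\notin T:r_e(y)=0\}|\qquad\text{for }y\in K_B.\tag{1}$$

**Lemma 5.** There is a family $\mathcal B$ of feasible tree structures whose cones cover $\mathbb R^E$ and have pairwise disjoint interiors.

*Proof.* This is the standard perturbation argument. Relax each capacity interval $[0,u_e]$ to $[-\tau_e,u_e+\tau_e]$, where the $\tau_e>0$ are small and generic. Let $\mathcal B$ consist of the structures that are feasible for the relaxed problem. For small $\tau$ they are also feasible for the original problem. Every cost vector has an optimal basis in the relaxed problem, so the cones cover $\mathbb R^E$.

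The flow on a tree arc $e$ does not depend on $\tau_e$, so by genericity it is not at a bound. Distinct members of $\mathcal B$ therefore have distinct relaxed flows. For $y$ in the interior of $K_B$, the relaxed flow of $B$ is the unique optimum. So the interiors are disjoint. ∎

**Lemma 6.** Let $B$ be a tree structure, $\varepsilon>0$, and $\lambda\ge1$ an integer. There is a set $W_B\subseteq[-\varepsilon,\varepsilon]^E$ of size at most $3^{m/\lambda}$ with the following property. For every $w'\in[-\varepsilon,\varepsilon]^E$, some $w\in W_B$ satisfies
$$|r_e(w')-r_e(w)|\le6\lambda\varepsilon\qquad\text{for all }e\notin T.$$

*Proof.* Root $T$, and let $p_w(v)$ be the signed $w$-cost of the tree path from the root to $v$. For $e=(u,v)$ we have $r_e(w)=\pm(w_e+p_w(u)-p_w(v))$.

Group the non-root nodes into $\lambda$ classes by depth modulo $\lambda$. Mark the root and a smallest class. At most $(n-1)/\lambda\le m/\lambda$ non-root nodes are marked. Every node is at most $\lambda-1$ steps below a marked node.

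The *signature* of $w$ is the list of integers $\lfloor p_w(v)/(\lambda\varepsilon)\rfloor$ over marked $v$. Its entry at the root is 0. Its entries at a marked node and at the nearest marked proper ancestor differ by at most 1. So there are at most $3^{m/\lambda}$ signatures. Let $W_B$ contain one vector for each.

If $w$ and $w'$ have the same signature, then $|p_w(v)-p_{w'}(v)|\le\lambda\varepsilon+2(\lambda-1)\varepsilon$ for every node $v$. Hence $|r_e(w)-r_e(w')|\le2\varepsilon+2(3\lambda-2)\varepsilon\le6\lambda\varepsilon$. ∎

**Lemma 7.** Let $c$ be uniform in an axis-parallel cube $Q\subset\mathbb R^E$ of side $a$. For every $\varepsilon>0$ and integer $\lambda\ge1$,
$$\mathbb E\,\lambda^{q(c,\varepsilon)}\le3^{m/\lambda}\left(1+38\lambda^2\varepsilon/a\right)^m.$$

*Proof.* Put $\rho=6\lambda\varepsilon$, and define
$$h(t)=\begin{cases}0&t<-\rho,\\ \lambda&|t|\le\rho,\\ 1&t>\rho,\end{cases}
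\qquad H_B(x)=\prod_{e\notin T}h(r_e(x)).$$
We claim that
$$\lambda^{q(c,\varepsilon)}\le\sum_{B\in\mathcal B}\sum_{w\in W_B}H_B(c-w).\tag{2}$$
Choose $y$ attaining $q(c,\varepsilon)$, and $B\in\mathcal B$ with $y\in K_B$. Lemma 6, applied to $w'=c-y$, gives $w\in W_B$ with $|r_e(c-w)-r_e(y)|\le\rho$ for all $e\notin T$. Every factor of $H_B(c-w)$ is then at least 1. By (1), at least $q(c,\varepsilon)$ factors equal $\lambda$. This proves (2).

Let $I$ be a compact interval, and let $I^+$ be $I$ extended by $(2\lambda+1)\rho$ at both ends. Then
$$\int_Ih(t)\,dt\le|I^+\cap[0,\infty)|.\tag{3}$$
Indeed, the integral vanishes if $\max I<-\rho$. Otherwise it is at most $2\lambda\rho+|I\cap[0,\infty)|$, and $I^+\setminus I$ contains a subinterval of $[0,\infty)$ of length $2\lambda\rho$.

Let $Q'$ be $Q$ extended by $\varepsilon$ on every side. Let $Q''$ be $Q'$ extended by $(2\lambda+1)\rho$ on every side. The side length of $Q''$ is at most $a+38\lambda^2\varepsilon$.

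Once the tree coordinates of $x$ are fixed, each $r_e(x)$ equals $\pm x_e$ plus a constant. Apply (3) to each non-tree coordinate, and then integrate over the tree coordinates. This gives
$$\int_QH_B(c-w)\,dc\le\int_{Q'}H_B(x)\,dx\le\operatorname{vol}(Q''\cap K_B).$$
By Lemma 5, these volumes sum over $B$ to $\operatorname{vol}(Q'')$. Now integrate (2) over $Q$ and divide by $a^m$. ∎

### 2.3 Proof of Theorem 1

First let $c$ be uniform in $[0,1]^E$. Put $a_0=1$ and $a_i=2^{-3i}a_{i-1}$. Let $Q_i$ be the dyadic cube of side $a_i$ containing $c$. For $i\ge1$ define
$$X_i=\max_{y\in Q_i}q(y,a_i),\qquad\text{and put}\qquad Y=\sum_{i\ge1}iX_i.$$
Then $q(c,a_i)\le X_i\le q(c,2a_i)$.

Conditioned on $Q_{i-1}$, the variables $X_1,\dots,X_{i-1}$ are fixed and $c$ is uniform in $Q_{i-1}$. Lemma 7, with $\lambda=2^i$, $a=a_{i-1}$ and $\varepsilon=2a_i$, gives
$$\mathbb E\left[2^{iX_i}\mid Q_{i-1}\right]\le3^{m/2^i}(1+76/2^i)^m\le e^{78m/2^i}.$$
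By iterated conditioning and monotone convergence, $\mathbb E\,2^Y\le e^{78m}\le2^{113m}$.

Now let $c$ have any density bounded by $\phi^m$. Since $2^Y$ is a fixed nonnegative function of $c$,
$$\mathbb E\,2^Y\le2^{m(113+\log\phi)}.\tag{4}$$

Consider the sum in Lemma 4. The terms $j=0,1,2$ total at most $3m$. For $i\ge1$, there are $3(i+1)\le6i$ terms with $a_{i+1}<2^{-j}\le a_i$, and each is at most $X_i$. Hence
$$N\le3mn+6nY.$$
Applying Jensen's inequality to (4) gives the bound on $\mathbb EN$. Markov's inequality gives the tail bound. ∎

## 3. The matching lower bound for MMCC

We use a core modeled on Zadeh's bad example for shortest augmenting paths [7]. Flow is driven back and forth through it by paths of geometrically decreasing cost, as in [4].

### 3.1 The core

Increase $n$ by one if necessary so that it is odd. A *link* is an arc of very large even capacity that is initially half full. It remains residual in both directions throughout.

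For an integer $\kappa$, the core consists of the following parts.

- A *gadget*. It has two hubs $h_0,h_1$ and two sets $V_0,V_1$ of $n$ nodes each. The hub $h_i$ is joined to every node of $V_i$ by a link. There are $m$ *unit arcs* from $V_0$ to $V_1$, of capacity 1 and initially empty.
- Two *chains*. These are paths of $\kappa n$ links starting at nodes $s$ and $t$ respectively. Their nodes at distance $\kappa j$ from $s$ and $t$ are called $p_j$ and $q_j$.
- For $j=1,\dots,n$, two *taps* $p_j\to h_{j-1}$ and $h_j\to q_j$, of capacity $m$ and initially empty. Hub indices are taken modulo 2.

The core is *in phase $j$* if, for some integer $0\le y<m$:

- the taps of index below $j$ are full, those of index $j$ carry $y$, and the others are empty;
- exactly $m-y$ unit arcs are residual from the side of $h_{j-1}$ to the side of $h_j$.

In phase $j$, a residual $s$–$t$ path is *canonical* if it has the form
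$$s,\dots,p_j,\ h_{j-1},\ v,\ v',\ h_j,\ q_j,\dots,t,$$
where $v,v'$ are the ends of a unit arc. Such a path exists, has bottleneck 1, and has at most $L=2\kappa n+5$ arcs.

Every simple residual $s$–$t$ path in the core starts along the chain to $p_j$ and ends along the chain from $q_j$, because the earlier taps are full. Call the part from $p_j$ to $q_j$ its *middle*. A canonical middle has five arcs. Any other middle either contains at least $\kappa$ chain arcs and two taps, or consists of the two taps of index $j$ and a gadget path with at least five arcs.

The core starts in phase 1, and $m$ canonical augmentations complete a phase. After $mn$ of them all taps are full. Since $n$ is odd, all unit arcs are also full. The residual core is then the initial residual core with every arc reversed. The same description therefore applies to $t$–$s$ paths, and $mn$ canonical augmentations from $t$ to $s$ restore the initial residual core. We call each such sequence of $mn$ augmentations a *round*.

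### 3.2 Proof of Theorem 2 for $\phi\ge400$

Take $\kappa=4$, $\delta=1/\phi$ and $R=1+\lfloor\log_8(\phi/400)\rfloor$. For $r=1,\dots,R$, put
$$A_r=8^{1-r}L,\qquad \ell_r=\max\{2,\lceil A_r\rceil\}\le L.$$

*Driver $r$* is a path of $\ell_r$ arcs of capacity $mn$. Its arcs are initially full and point against the direction of the driver. Their costs are uniform in $[A_r/(2\ell_r),A_r/\ell_r]$. This interval lies in $[0,1]$ and has length at least $\delta$, because $A_r\ge400L\delta$. So the driver is a residual path of capacity $mn$ and cost $-D_r$, where $A_r/2\le D_r\le A_r$. In particular,
$$D_r\ge200L\delta,\qquad D_{r+1}\le D_r/4.$$

Add two branches to the core. The first leads from $t$ to $s$ and consists of a path of $8L$ links followed by all odd drivers in parallel. The second leads from $s$ to $t$ and is built in the same way from the even drivers. All arcs outside the drivers have costs uniform in $[0,\delta]$.

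Since $\sum_r\ell_r=O(L+R)=O(n)$, the network has $\Theta(n)$ nodes and $\Theta(m)$ arcs.

We show by induction that MMCC performs one round with each driver, in order. Suppose round $r$ is in progress, so earlier drivers are exhausted and later drivers are unused. Call a cycle *main* if it traverses driver $r$ forward and closes through the core. A main cycle with a canonical core path has at most $10L$ arcs, so its mean is at most
$$-\frac{D_r}{10L}+\delta.\tag{5}$$

The core and the two branches meet only in $s$ and $t$. So the other simple cycles are of four kinds.

1. A cycle inside the core has mean at least $-\delta$.
2. A cycle through two drivers of one branch uses the later driver forward and the earlier one backward. Its cost is positive.
3. A non-main cycle through the core and one branch has mean at least $-D_r/(32L)-\delta$.
4. A cycle through both branches has mean at least $-(5D_r/4)/(16L)-\delta$.

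We ignore cycles formed by an arc and its own reverse, which cost 0. All four bounds exceed (5), because $(1/10-5/64)\cdot200>2$. So MMCC cancels a main cycle. Let its mean be $-\eta$. By (5), $\eta\ge19\delta$.

Add $\eta$ to every residual cost. The canceled cycle now costs 0 and no cycle is negative. Hence its core path is a cheapest one under the modified costs. A canonical middle costs at most $5(\eta+\delta)$. Any other middle costs at least $6(\eta-\delta)$, which is larger. So the core path is canonical, completing the induction.

MMCC thus makes at least $mnR=\Omega(mn\log(2\phi))$ iterations. ∎

### 3.3 Proof of Theorem 2 for $\phi<400$

It suffices to force $mn$ iterations with probability at least $1/2$ when all costs are uniform in $[0,1]$.

Take $\kappa=70$. Replace the chain links by initially empty arcs of large capacity, directed away from $s$ and toward $t$ respectively. In place of the branches, add one driver from $t$ to $s$ with $4L$ arcs of capacity $mn$. By symmetry, its residual cost is at most $-2L$ with probability $1/2$. Assume this event. Then a main cycle with a canonical core path has mean at most $-1/5$.

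In phase $j$, let $P(e)$ be the signed cost of the three-arc path from $h_{j-1}$ to $h_j$ through the unit arc $e$. We prove by induction that MMCC uses canonical paths, in nondecreasing order of $P$ within each phase.

The cost of a cycle or hub-to-hub path in the gadget is the signed sum of $P(e)$ over its unit arcs, because link costs cancel. Its unit arcs alternate between arcs not yet used in this phase, with sign $+$, and used arcs, with sign $-$. By the induction hypothesis:

- gadget cycles have nonnegative cost;
- hub-to-hub gadget paths cost at least $-3$;
- a gadget path from $h_{j-1}$ to $h_j$ costs at least the smallest $P(e)$ of an unused arc.

A simple cycle or path in the core contains at most four taps. Only taps of index at least $j$ can be used forward, and only taps of index at most $j$ backward. Hence core cycles and middles traverse chain arcs only forward, and they cost at least $-7$.

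A core cycle that leaves the gadget has at least 70 arcs, so its mean is at least $-1/10$. A cycle that uses the driver backward costs at least $2L-2\kappa n-7>0$. So MMCC cancels a main cycle, of mean $-\eta\le-1/5$.

Again add $\eta$ to all residual costs. A middle containing chain arcs costs at least $70\eta-7>5+5\eta$, which is more than a canonical middle. Among the remaining middles, the third property above shows that the cheapest are the canonical ones of smallest $P(e)$. This completes the induction. ∎

## 4. The lower bound for network simplex

We use the recursive four-connection layout of [2], which goes back to Zadeh's example [8]. There, costs that double from level to level force the pivot order. We instead replace each connection by a *gate*, with the same costs at every level.

A gate behaves like an arc whose marginal cost decreases with its load. This leaves small negative cycles inside the gates. Dantzig's rule does not pivot on them, because a much more negative cycle is always available.

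Fix integers $k,\ell\ge2$. Capacities that are not specified equal $2^{k+4}$. An arc is *interior* if its flow is strictly between its bounds.

### 4.1 Gates

A *stage* with threshold $\theta$ and weight $w$ consists of a *bypass* arc in parallel with a directed *toll path* of $w\ell$ arcs. The first arc of the toll path, the *valve*, has capacity $\theta+1$. At integer *load* $y\ge0$, the toll path carries $1+\min\{y,\theta\}$ and the bypass carries $\max\{0,y-\theta\}$.

If $y<\theta$, the interior arcs of the stage are those of the toll path. If $y\ge\theta$, the valve is full and the rest of the toll path remains interior. The bypass is interior exactly when $y>\theta$.

A *gate* $u\to v$ with threshold $\theta\in\{4,5\}$ is a series composition of three parts:

1. an *entry arc*;
2. a stage with threshold 1 and weight 2;
3. a stage with threshold $\theta$ and weight 1.

At load $y$, the entry arc carries $y$ and both stages have load $y$. The constant extra unit in the stages will be supplied by node budgets.

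The *weight* of a path is the total weight of the toll paths it traverses forward, minus the total weight of those it traverses backward. For a gate with threshold $\theta$, put
$$\mu(y)=\begin{cases}3&y=0,\\1&1\le y<\theta,\\0&y\ge\theta.\end{cases}$$
The following facts are immediate from the description of a stage.

**(G1)** If $y\notin\{0,1,\theta\}$, the interior arcs form a spanning tree of the gate. We call the gate *open*.

**(G2)** Otherwise we call the gate *blocked*. Its interior arcs form a spanning forest with two components, one containing $u$ and one containing $v$. Exactly one non-interior arc has its permitted direction from the first component to the second. In the opposite direction there is exactly one if $y>0$, and none if $y=0$.

**(G3)** In both cases, the resulting $u$–$v$ path has weight $\mu(y)$, and pushing one unit along it gives load $y+1$. For $y>0$, the resulting $v$–$u$ path has weight $-\mu(y-1)$, and pushing one unit along it gives load $y-1$.

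### 4.2 The network

Take nodes $s_i,t_i$ for $0\le i\le k$. *Level $i$*, for $1\le i\le k$, consists of four gates:

- the *left gates* $s_{i-1}\to s_i$ and $s_{i-1}\to t_i$, with threshold 4;
- the *right gates* $s_i\to t_{i-1}$ and $t_i\to t_{i-1}$, with threshold 5.

Add a *bottom arc* $s_0\to t_0$ of capacity 5, and a directed *return path* of $12\ell$ arcs from $s_k$ to $t_k$. The network is simple and has $\Theta(k\ell)$ nodes and arcs.

Arcs on toll paths and on the return path are *heavy*. The other $12k+1$ arcs are *light*. A nonnegative cost vector is *good* if there is $\Gamma>0$ such that:

- the light arcs have total cost less than $\Gamma/10$;
- each toll path of weight $w$ has cost within $\Gamma/10$ of $w\Gamma$;
- the return path costs at least $11\Gamma$.

**Proposition 8.** There are budgets and a starting tree structure such that, for every good cost vector, Dantzig's rule makes at least $11(2^k-2)$ nondegenerate pivots.

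We prove this in the next two subsections.

### 4.3 Which arc enters

Call a flow *regular* if:

- every gate is at some integer load;
- the interior arcs form a spanning tree containing the return path;
- at most two open gates have load below their threshold.

A regular flow determines its tree structure. Deleting the return path splits the tree into a component $S$ containing $s_k$ and a component containing $t_k$.

A non-tree arc is a *candidate* if its permitted direction leaves $S$. Its fundamental cycle consists of an $s_k$–$t_k$ path followed by the reversed return path. The *weight of the candidate* is the weight of this $s_k$–$t_k$ path.

**Lemma 9.** Suppose the costs are good, the flow is regular, and a candidate exists. Then Dantzig's rule pivots on a candidate of minimum weight.

*Proof.* A fundamental cycle contains at most two toll paths from the gate of its non-tree arc, of total weight at most 3. Any other toll path on it lies in an open gate with load below its threshold. There are at most two of these, each of weight 1.

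So, excluding the return path, the cycle has an integer weight $w$ with $|w|\le5$, and its cost differs from $w\Gamma$ by less than $\Gamma/2$. It follows that the cycle of a candidate costs less than $-5.5\Gamma$, while every other fundamental cycle costs more than $-5.5\Gamma$. Among candidates, smaller weight implies smaller cost. ∎

We will also use the following observation. Suppose pushing one unit around the pivot cycle gives another regular flow. Its interior arcs contain no cycle, so some arc of the pivot cycle has reached a bound. Hence the pivot moves exactly one unit and produces the tree structure of that flow.

### 4.4 The run is a binary counter

Let $1\le r\le2^k-1$ have binary digits $r_1,\dots,r_k$, with $r_1$ least significant. Put $(a_k,b_k)=(s_k,t_k)$ and
$$(a_{i-1},b_{i-1})=\begin{cases}(s_{i-1},t_{i-1})&r_i=0,\\(t_{i-1},s_{i-1})&r_i=1.\end{cases}$$
The *route* of $r$ is $a_k,\dots,a_0,b_0,\dots,b_k$. It uses the bottom arc and two gates of each level.

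- If $r_i=0$, it traverses its two level-$i$ gates backward. The other two gates of that level are $a_i\to b_{i-1}$ and $a_{i-1}\to b_i$.
- If $r_i=1$, it traverses them forward. The other two gates are $b_{i-1}\to a_i$ and $b_i\to a_{i-1}$.

For $z\in\{0,\dots,5\}$, define *state $(r,z)$* as follows. Gates off the route have load 0. With $\rho_i=r\bmod2^{i-1}$, both level-$i$ gates on the route have load
$$y_i=\begin{cases}11\rho_i+3+z&r_i=1,\\ 11(2^{i-1}-1-\rho_i)+8-z&r_i=0.\end{cases}\tag{6}$$
The bottom arc carries $z$ if $r$ is even and $5-z$ if $r$ is odd.

Start in state $(1,0)$, with flow $11\cdot2^k$ on the return path. Choose the budgets that make this flow feasible. Each pivot below lowers the flow on the return path by one, so its arcs stay interior.

Fix $1\le r\le2^k-2$. We show that eleven pivots lead from $(r,0)$ to $(r+1,0)$. Let $h$ be the position of the lowest 1-digit of $r$, and $j$ that of the lowest 0-digit. By (6), the route gates have load $3+z$ at level $h$, load $8-z$ at level $j$, and load at least 14 at all other levels.

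**Five pivots along the route.** In state $(r,z)$, exactly one element of the route is blocked, where the bottom arc counts as blocked when it is at a bound. The table lists this element and the nonzero weights of gates in the direction of the route.

| $z$ | Blocked element | Nonzero gate weights |
|---|---|---|
| 0 | bottom arc | $+1,+1$ |
| 1 | left gate of level $h$ | $+1$ |
| 2 | right gate of level $h$ | none |
| 3 | right gate of level $j$ | $-1$ |
| 4 | left gate of level $j$ | $-1,-1$ |
| 5 | bottom arc | $-1,-1$ |

The route visits all nodes $s_i,t_i$, and all gates off the route are blocked. By (G1) and (G2), each of these states is regular. The route nodes in $S$ are those that precede the blocked element.

For $z\le4$, the blocked element provides one candidate. Its path is the route, of weight $2-z$. Any other candidate lies in a gate of load 0. Its path consists of a prefix of the route, that gate (weight 3), and a suffix of the route. By the table, its weight is at least $3+\min\{0,2-z\}$, which exceeds $2-z$.

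By Lemma 9 and (G3), the pivot leads from $(r,z)$ to $(r,z+1)$.

**Six pivots at level $j$.** In this part, $a_i$ and $b_i$ refer to the route of $r$. For each $v\in\{s_{j-1},t_{j-1}\}$, consider the path
$$\Pi_v:\quad a_k,\dots,a_j,\ v,\ b_j,\dots,b_k.$$
At level $j$, it traverses one gate of the route backward (the *old* gate) and one gate off the route forward (the *new* gate).

Consider any state obtained from $(r,5)$ by pushing $x_v\in\{0,1,2,3\}$ units along $\Pi_v$, for both choices of $v$. The new gate at $v$ has load $x_v$, and the old gate has load $3-x_v$. Exactly one of them is open: the old gate if $x_v\le1$, and the new gate if $x_v\ge2$.

Route gates at all other levels have load at least 8, so they are open and have weight 0. The bottom arc is blocked. Thus each of the two paths $a_{j-1},\dots,a_0$ and $b_{j-1},\dots,b_0$ is attached to exactly one of $a_j,b_j$, and the state is regular.

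The candidates are of three kinds.

1. *At level $j$.* Each $v$ with $x_v<3$ provides one candidate, with path $\Pi_v$. Its weight is $\mu(x_v)-\mu(2-x_v)$, which equals $2,0,-2$ for $x_v=0,1,2$ respectively. If $x_v=3$, the old gate has load 0 and provides no candidate.

2. *Above level $j$.* A candidate lies in a gate of load 0, and the other gates on its path have weight 0. Its weight is 3.

3. *Below level $j$.* Here all digits of $r$ are 1, and the bottom arc is saturated in the direction of the route. So the bottom arc and the gates of load 0 permit flow only from $\{b_0,\dots,b_{j-1}\}$ to $\{a_0,\dots,a_{j-1}\}$. They provide candidates only if both values $x_v$ are at least 2. The path of such a candidate traverses both new gates forward, so its weight is at least 2.

Suppose some $x_v<3$. Then a candidate of the first kind exists, and it beats those of the second kind. If a candidate of the third kind exists, then some $x_v=2$, so a candidate of the first kind has weight $-2$. By Lemma 9, every pivot therefore increases one $x_v$ by one. After six pivots both equal 3.

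It remains to check that the resulting state is $(r+1,0)$.

- At level $j$, the new gates have load 3 and the old gates have load 0, as required.
- At a level $i>j$, the route and the digit $r_i$ are unchanged, $\rho_i$ increases by one, and $z$ changes from 5 to 0. So (6) changes by $+6$ if $r_i=1$ and by $-6$ if $r_i=0$. This matches the six units pushed.
- At a level $i<j$, the route uses the same gates in the opposite direction. Formula (6) gives $11(2^{i-1}-1)+8$ both before and after.
- The prescribed flow on the bottom arc is unchanged.

Applying this for $r=1,\dots,2^k-2$ proves Proposition 8. ∎

### 4.5 Proof of Theorem 3

Take $k=\lceil K\rceil+1$ and $\ell=1+\lceil260k/\phi\rceil$. The network has $\Theta(k+k^2/\phi)=\Theta(n)$ nodes and arcs.

Draw light costs uniformly from $[0,1/\phi]$ and heavy costs uniformly from $[1-1/\phi,1]$. Put
$$\Gamma=\ell\left(1-\frac1{2\phi}\right)\ge\frac\ell2.$$
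The light arcs always have total cost at most $(12k+1)/\phi<13k/\phi\le\Gamma/10$. A toll path of weight $w$ has mean cost $w\Gamma$, and the return path has mean cost $12\Gamma$.

If $\phi\ge20$, a toll path deviates from its mean by at most $\ell/\phi\le\Gamma/10$. The return path deviates by at most $6\ell/\phi\le\Gamma$. So every realization is good.

If $\phi<20$, then $\ell\ge13k$. By Hoeffding's inequality, each of the $8k$ toll paths violates its condition with probability at most $2e^{-\ell/400}$. The return path violates its condition with probability at most $e^{-\ell/24}$. So the costs are good with probability at least $1-(16k+1)e^{-13k/400}$.

For good costs, Proposition 8 gives at least $11(2^k-2)\ge2^K$ nondegenerate pivots. ∎

## 5. Consequences and a remaining question

For $\phi=1$, all costs in Theorem 3 are independent and uniform in $[0,1]$. Dantzig's rule still takes $2^{\Omega(\sqrt n)}$ pivots with high probability.

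Taking $\ell=2$, light costs 0 and heavy costs 1 in Proposition 8 gives $2^{\Omega(n)}$ pivots with costs in $\{0,1\}$. So the number of pivots is not bounded by any polynomial in $n$ and the largest integer cost.

For $\phi\ge n$, the exponent in Theorem 3 is optimal up to a constant factor among networks with $O(n)$ arcs, since these have only $2^{O(n)}$ tree structures. Whether $2^{\Omega(n)}$ pivots can be forced for constant $\phi$ remains open.
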